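\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xb}{\check{\mathbb X}}
\newcommand{\Xo}{\check{\mathbb X}^{\circ}}
\newcommand{\Pkn}{\mathcal P_{k,n}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Weq}{W^{\eq}}
\newcommand{\DP}{D_{\mathbf P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Cramer's rule and mirror symmetry for Grassmannians]
{Cramer's rule and the Marsh--Rietsch mirror theorem for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Pl\"ucker coordinate superpotential $W$ mirror to a Grassmannian $X$. Marsh and Rietsch proved that sending Schubert classes to Pl\"ucker coordinates embeds the small Dubrovin connection of $X$ in the Gauss--Manin system of $W$. We first give a short proof of this theorem, and of its torus-equivariant form, in which cluster algebras, perfect matchings and the Peterson variety are replaced by Cramer's rule and the differentiation of two determinants. We then use the same identity to show that the embedding is onto. This was conjectured by Marsh and Rietsch, and proved by Lam and Templier using the geometric Langlands program.
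\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counts of rational curves in the Grassmannian $X=Gr_{n-k}(\C^n)$ determine a flat connection on the trivial bundle with fibre $H^*(X,\C)$, the Dubrovin connection. Mirror symmetry predicts that the same connection governs the integrals $\int e^{W/z}f\omega$ attached to a function $W$ on an affine variety $\Xo$ with a volume form $\omega$. Marsh and Rietsch \cite{MR} take for $\Xo$ an open subset of a second Grassmannian, whose Pl\"ucker coordinates $p_\lambda$ are indexed like the Schubert classes $\sigma^\lambda$ of $X$. Their main theorem \cite[Theorem~4.1]{MR} says that $\sigma^\lambda\mapsto[p_\lambda\omega]$ embeds the Dubrovin connection in the Gauss--Manin system of $W$. From it they deduce the series formula conjectured in \cite[Conjecture~5.2.3]{BCKS}. The purpose of this paper is to give a short proof of their theorem and of its equivariant version \cite[Theorem~5.5]{MR}.

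The mechanism is already visible for $k=2$ and $n=4$. Write $P_{ij}$ for the minors of a $2\times4$ matrix, and use the chart consisting of the matrices
$\left(\begin{smallmatrix}a&1&b&0\\ c&0&d&1\end{smallmatrix}\right)$. Then
\[
W=\frac{P_{13}}{P_{12}}+\frac{P_{24}}{P_{23}}+q\frac{P_{13}}{P_{34}}+\frac{P_{24}}{P_{14}}
=(b-qc)+\Bigl(-\frac{ad}{c}+\frac1d+\frac{qad}{b}+\frac1a\Bigr).
\]
Give weight one to $q$ and to each entry lying to the right of the pivot in its row, which here means only $b$. The second bracket has weight zero. The first has weight one and equals $(P_{34}+qP_{12})/P_{24}$, in which one recognises the quantum product $\sigma^{\square}\star\sigma^{(2,1)}=\sigma^{(2,2)}+q$. The same happens in every Pl\"ucker chart of every Grassmannian. The vector field measuring these weights preserves $\omega$, and after multiplication by $p_\lambda$ it extends beyond the chart, by Cramer's rule. One integration by parts then gives the quantum Monk rule in the Gauss--Manin system.

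The plan of integrating by parts along vector fields $X_\lambda$ is that of \cite{MR}, and our vector fields turn out to be theirs (Remark~\ref{r:MR}). What is new is a closed formula for them. In \cite[Sections~11--17]{MR} they are defined on a specially constructed cluster torus, and $X_\lambda W$ is computed from an expansion of $W$ over perfect matchings. Section~\ref{s:fields} below replaces that argument. The other half of the theorem is the linear independence of the classes $[p_\lambda\omega]$. In \cite{MR} it rests on a comparison with Rietsch's Lie-theoretic mirror \cite{Rie} and on Peterson's presentation of quantum cohomology. We use instead the fact that the critical points of $W$ are the fixed points of a cyclic shift. This is due to Karp \cite{Karp}, who derived it from Rietsch's results; here it has a direct proof of a few lines. Apart from the quantum Monk rule, which describes the $A$-model, we use only textbook facts.

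Two other approaches are known. Both concern the Lie-theoretic mirror and apply to more general homogeneous spaces. Lam and Templier \cite{LT} treat minuscule flag varieties by means of Kloosterman $D$-modules and a theorem of Zhu from the geometric Langlands program. Chow \cite{Chow} treats all flag varieties by means of the homology of the affine Grassmannian and shift operators. Their results imply that the Marsh--Rietsch embedding is surjective, as conjectured in \cite[Conjecture~3.4]{MR}, and we give an elementary proof of this as well. We also mention the analogue of \cite{MR} for quadrics in \cite{PRW}, and the recent work of Chen and Kalashnikov \cite{CK}, who recover the quantum cohomology ring of $X$ from a superpotential without using the Lie-theoretic mirror.

Sections~\ref{s:A}--\ref{s:eq} contain the definitions and statements. The proof of the mirror theorem and of its equivariant version occupies Sections~\ref{s:periodic}--\ref{s:completion}. Surjectivity is proved in Section~\ref{s:span}, on which nothing else depends.

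\section{The $A$-model}\label{s:A}

We use the conventions of \cite{MR}. Let $1\le k\le n-1$ and $N=k(n-k)$. The Schubert basis $\sigma^\lambda$ of $H^*(X,\C)$ is indexed by the set $\Pkn$ of Young diagrams with at most $n-k$ rows and $k$ columns. We encode $\lambda$ by the subset $J_\lambda=\{j_1<\dots<j_k\}$ of $[1,n]$ for which the numbers $j_r-r$ are the column lengths of $\lambda$. Thus $J_\emptyset=[1,k]$ and $|\lambda|=\sum_r(j_r-r)$. The quantum Monk rule \cite{Ber} reads
\begin{equation}\label{e:monk}
\sigma^{\square}\star\sigma^\lambda=\sum_\mu\sigma^\mu+q\sum_\nu\sigma^\nu .
\end{equation}
Here $J_\mu$ runs over the sets obtained from $J_\lambda$ by replacing an element $j<n$ by $j+1\notin J_\lambda$. The second sum is empty unless $n\in J_\lambda$ and $1\notin J_\lambda$. In that case it has one term, obtained by replacing $n$ by $1$. Sums over $\mu$ and $\nu$ always have this meaning below.

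\begin{defn}
Let $H_{A,0}=H^*(X,\C[z,q])$ and $H_A=H^*(X,\C[z^{\pm1},q^{\pm1}])$. The Dubrovin connection makes $H_A$ a module over $\DP=\C[z^{\pm1},q^{\pm1}]\langle\partial_z,\partial_q\rangle$. It is determined by the Leibniz rule and
\begin{equation}\label{e:A}
q\partial_q\cdot\sigma^\lambda=\frac1z\,\sigma^\square\star\sigma^\lambda,\qquad
z\partial_z\cdot\sigma^\lambda=|\lambda|\sigma^\lambda-\frac nz\,\sigma^\square\star\sigma^\lambda .
\end{equation}
\end{defn}

\section{The $B$-model}\label{s:B}

\subsection{The superpotential}
Let $\Xb$ be the Grassmannian of $k$-planes in the space $(\C^n)^*$ of row vectors. We represent a point by a $k\times n$ matrix $M$ with columns $v_1,\dots,v_n$. For a $k$-subset $J$ of $[1,n]$, let $P_J$ be the minor on the columns in $J$, taken in increasing order. Put $p_\lambda=P_{J_\lambda}/P_{[1,k]}$. Reading elements modulo $n$, put
\[
I_i=[i+1,i+k],\qquad \widehat I_i=[i+1,i+k-1]\cup\{i+k+1\},
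\]
and let $\mu_i$ be the diagram with $J_{\mu_i}=I_i$. In particular $\mu_0=\mu_n=\emptyset$.

The divisor $D$ cut out by $\prod_{i=0}^{n-1}P_{I_i}$ is anticanonical. Its complement $\Xo$ is smooth and affine, and up to a scalar there is a unique rational $N$-form $\omega$ on $\Xb$ with divisor $-D$. The superpotential is the function
\[
W=\sum_{i=0}^{n-1}q^{\delta_{i,n-k}}\,\frac{P_{\widehat I_i}}{P_{I_i}}\ \in\ \C[\Xo][q].
\]

\subsection{The Gauss--Manin system}
Let $\Omega^j$ be the space of algebraic $j$-forms on $\Xo$. The differential $d$ is always taken along $\Xo$.

\begin{defn}
The Gauss--Manin system of $W$ is
\[
G=\Omega^N[z^{\pm1},q^{\pm1}]\big/(zd+dW\wedge)\,\Omega^{N-1}[z^{\pm1},q^{\pm1}].
\]
Its $\DP$-module structure is determined by the Leibniz rule and
\begin{equation}\label{e:B}
q\partial_q\cdot[\eta]=\frac1z\bigl[(q\partial_qW)\eta\bigr],\qquad
z\partial_z\cdot[\eta]=-\frac1z[W\eta]\qquad(\eta\in\Omega^N).
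\end{equation}
We write $H_{B,0}$ and $H_B$ for the spans of the classes $[p_\lambda\omega]$, $\lambda\in\Pkn$, over $\C[z,q]$ and $\C[z^{\pm1},q^{\pm1}]$ respectively.
\end{defn}

\section{Main results}\label{s:main}

\begin{thm}[{\cite[Theorem~4.1]{MR}}]\label{t:main}
The module $H_B$ is stable under $\DP$, and $\sigma^\lambda\mapsto[p_\lambda\omega]$ defines an isomorphism of $\DP$-modules $H_A\to H_B$. It restricts to an isomorphism $H_{A,0}\to H_{B,0}$ of free $\C[z,q]$-modules, and so identifies the corresponding vector bundles on $\C_z\times\C_q$.
\end{thm}

The following complement is \cite[Conjecture~3.4]{MR}, first proved in \cite{LT}.

\begin{thm}\label{t:span}
We have $H_B=G$.
\end{thm}

\section{Equivariant results}\label{s:eq}

Let $x_1,\dots,x_n$ be the equivariant parameters of the diagonal torus $T$ acting on $X$, and let $H_A^{\eq}=H^*_T(X)[z^{\pm1},q^{\pm1}]$. This is a free module over $\Lambda=\C[x_1,\dots,x_n,z^{\pm1},q^{\pm1}]$ on the equivariant Schubert classes $\sigma_T^\lambda$. Put $\zeta=c_1^T(\mathcal O(1))$. In the conventions of \cite[Section~19]{MR}, Mihalcea's rule \cite{Mih} is
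\begin{equation}\label{e:eqmonk}
\zeta\star\sigma_T^\lambda=\sum_\mu\sigma_T^\mu+q\sum_\nu\sigma_T^\nu+x_\lambda\sigma_T^\lambda,
\qquad x_\lambda=\sum_{i\notin J_\lambda}x_i .
\end{equation}
Let $\theta=z\partial_z+\sum_ix_i\partial_{x_i}$. The ring $D_{\eq}=\Lambda\langle q\partial_q,\theta\rangle$ acts on $H_A^{\eq}$ by
\begin{equation}\label{e:Aeq}
q\partial_q\cdot\sigma_T^\lambda=\frac1z\,\zeta\star\sigma_T^\lambda,\qquad
\theta\cdot\sigma_T^\lambda=|\lambda|\sigma_T^\lambda-\frac1z\Bigl(n\zeta-(n-k)\sum_ix_i\Bigr)\star\sigma_T^\lambda .
\end{equation}
The class in brackets is the anticanonical class $[X_{ac}]$ of \cite{MR}.

The equivariant superpotential is
\begin{equation}\label{e:Weq}
\Weq=W+(x_1+\dots+x_{n-k})\ln q+\sum_{i=1}^{n-1}(x_{i+1}-x_i)\ln p_{\mu_i}.
\end{equation}
We use only its derivatives along $\Xo\times\C^*_q$, which are regular. Define
\[
G^{\eq}=(\Omega^N\otimes\Lambda)\big/(zd+d\Weq\wedge)(\Omega^{N-1}\otimes\Lambda).
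\]
This is a $D_{\eq}$-module, with
\begin{equation}\label{e:Beq}
q\partial_q\cdot[\eta]=\frac1z\bigl[(q\partial_q\Weq)\eta\bigr],\qquad
\theta\cdot[\eta]=-\frac1z[W\eta]\qquad(\eta\in\Omega^N).
\end{equation}
Let $H_B^{\eq}$ be the $\Lambda$-span of the classes $[p_\lambda\omega]$.

\begin{thm}[{\cite[Theorem~5.5]{MR}}]\label{t:eq}
The module $H_B^{\eq}$ is stable under $D_{\eq}$, and $\sigma_T^\lambda\mapsto[p_\lambda\omega]$ defines an isomorphism of $D_{\eq}$-modules $H_A^{\eq}\to H_B^{\eq}$.
\end{thm}

We prove Theorems~\ref{t:main} and~\ref{t:eq} together. In Sections~\ref{s:periodic}--\ref{s:completion} the pair $(F,R)$ stands for either of
\[
\bigl(W,\ \C[z,q^{\pm1}]\bigr),\qquad\bigl(\Weq,\ \C[x_1,\dots,x_n,z,q^{\pm1}]\bigr),
\]
and in the first case every $x_i$ is to be read as $0$. Put
\[
\delta=zd+dF\wedge,\qquad G_0=(\Omega^N\otimes R)\big/\delta(\Omega^{N-1}\otimes R).
\]
Then $\delta^2=0$, and $G_0[z^{-1}]$ is $G$ or $G^{\eq}$ respectively.

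\section{The superpotential in terms of a quasi-periodic sequence}\label{s:periodic}

For $q\ne0$, extend the columns of $M$ to a sequence indexed by $\Z$ by setting
\[
v_{b+n}=(-1)^{k-1}q\,v_b .
\]
The sign is the usual one for the cyclic symmetry of the Grassmannian. It ensures that
\begin{equation}\label{e:wrap}
\det(u_1,\dots,u_{k-1},v_{b+n})=q\det(v_b,u_1,\dots,u_{k-1})
\end{equation}
for any vectors $u_r$. In particular, if $J_\lambda=\{j_1<\dots<j_k\}$ then
\begin{equation}\label{e:detmonk}
\sum_{r=1}^k\det(v_{j_1},\dots,v_{j_r+1},\dots,v_{j_k})=\sum_\mu P_{J_\mu}+q\sum_\nu P_{J_\nu}.
\end{equation}
For $i\in\Z$ define
\begin{gather*}
\Delta_i=\det(v_{i+1},\dots,v_{i+k}),\qquad
\widehat\Delta_i=\det(v_{i+1},\dots,v_{i+k-1},v_{i+k+1}),\\
w_i=\widehat\Delta_i/\Delta_i,\qquad \beta_i=q\,\Delta_{i-1}/\Delta_i .
\end{gather*}
The $w_i$ and $\beta_i$ are functions on $\Xo\times\C^*_q$ which depend only on $i$ modulo $n$. By \eqref{e:wrap},
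\begin{equation}\label{e:Delta}
\Delta_i=q^{\max(0,\,i+k-n)}P_{I_i},\qquad w_i=q^{\delta_{i,n-k}}P_{\widehat I_i}/P_{I_i}\qquad(0\le i\le n).
\end{equation}
Thus $\beta_i$ equals $q\,p_{\mu_{i-1}}/p_{\mu_i}$ for $1\le i\le n-k$, and $p_{\mu_{i-1}}/p_{\mu_i}$ for $n-k<i\le n$. Comparing with \eqref{e:Weq}, we find
\begin{equation}\label{e:F}
W=\sum_{i=1}^nw_i,\qquad F=W+\sum_{i=1}^nx_i\ln\beta_i .
\end{equation}

We also need a formula for $\omega$. Identify the chart $U_J=\{P_J\ne0\}$ of $\Xb$ with the space of matrices $(m_{rb})$ whose columns in $J$ form the identity matrix. The form $\omega\prod_iP_{I_i}$ has neither zeros nor poles on this affine space. Hence, up to a constant,
\begin{equation}\label{e:omega}
\omega=\Bigl(\prod_{i=0}^{n-1}P_{I_i}\Bigr)^{-1}\bigwedge_{r\in[1,k],\ b\notin J}dm_{rb}\qquad\text{on }U_J.
\end{equation}
It follows that \emph{$\omega$ is invariant under rescaling any column $b$ of $M$}. Indeed, choose $J$ with $b\notin J$. Then column $b$ occurs in $k$ of the minors and in $k$ of the differentials in \eqref{e:omega}.

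\section{The vector fields $X_\lambda$ and their action on the superpotential}\label{s:fields}

Fix $\lambda\in\Pkn$ and write $J=J_\lambda=\{j_1<\dots<j_k\}$. We work on the space of pairs $(M,q)$ with $\Delta_0\ne0$ and $q\ne0$. Define linear forms $\phi_a$ on $\C^k$ by
\[
\phi_{j_r}(u)=\Delta_0^{-1}\det(v_{j_1},\dots,v_{j_{r-1}},u,v_{j_{r+1}},\dots,v_{j_k}),
\]
and $\phi_a=0$ for $a\in[1,n]\setminus J$. Extend them to all $a\in\Z$ by $\phi_{a+n}=(-1)^{k-1}q^{-1}\phi_a$. The endomorphism $v_a\phi_a\colon u\mapsto\phi_a(u)v_a$ then depends only on $a$ modulo $n$, and Cramer's rule says that
\[
\sum_{a=1}^nv_a\phi_a=p_\lambda\mathbf 1 .
\]
Define endomorphisms $A_b$ of $\C^k$, for $b\in\Z$, by $A_1=0$ and $A_{b+1}=A_b+v_b\phi_b$. Since $\phi_j(v_j)=p_\lambda$ for $j\in J$, we have
\begin{equation}\label{e:Aprops}
A_{b+n}=A_b+p_\lambda\mathbf 1,\qquad \tr A_{i+1}=p_\lambda\,|J\cap[1,i]|\quad(0\le i\le n).
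\end{equation}

\begin{defn}\label{d:X}
Let $X_\lambda$ be the vector field given by
\[
X_\lambda(v_b)=A_bv_b=\sum_{1\le a<b}\phi_a(v_b)\,v_a\qquad(1\le b\le n),
\]
and let $\xi_\lambda=X_\lambda+p_\lambda\,q\partial_q$.
\end{defn}

The coefficients $\phi_a(v_b)$ in this sum are ratios of maximal minors of $M$, with denominator $\Delta_0$. So $X_\lambda$ is independent of $q$ and invariant under $GL_k$. It therefore descends to a regular vector field on $U_{[1,k]}$, which contains $\Xo$.

\begin{prop}\label{p:key}
We have
\[
X_\lambda F+p_\lambda\,q\partial_qF=\sum_\mu p_\mu+q\sum_\nu p_\nu+x_\lambda p_\lambda .
\]
\end{prop}

\begin{proof}
The left-hand side is $\xi_\lambda F$. Since $\xi_\lambda(q)=p_\lambda q$ and $A_{b+n}=A_b+p_\lambda\mathbf 1$, the formula $\xi_\lambda(v_b)=A_bv_b$ holds for every $b\in\Z$. Fix $i$. For $b>i$ we may rewrite it as
\[
\xi_\lambda(v_b)=A_{i+1}v_b+\sum_{i<a<b}\phi_a(v_b)\,v_a .
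\]
Now differentiate $\Delta_i$ and $\widehat\Delta_i$ column by column. The terms $A_{i+1}v_b$ multiply each determinant by $\tr A_{i+1}$. Every other term produces a repeated column, except for the term $a=i+k$, $b=i+k+1$ in $\widehat\Delta_i$. Therefore
\begin{equation}\label{e:two}
\xi_\lambda\Delta_i=(\tr A_{i+1})\Delta_i,\qquad
\xi_\lambda\widehat\Delta_i=(\tr A_{i+1})\widehat\Delta_i+\phi_{i+k}(v_{i+k+1})\Delta_i .
\end{equation}
Taking the quotient gives $\xi_\lambda w_i=\phi_{i+k}(v_{i+k+1})$. We sum over a period and use \eqref{e:detmonk} to obtain
\[
\xi_\lambda W=\sum_{a=1}^n\phi_a(v_{a+1})=\sum_\mu p_\mu+q\sum_\nu p_\nu .
\]
For $1\le i\le n$, equation \eqref{e:two} also gives $\xi_\lambda\ln\beta_i=p_\lambda+\tr A_i-\tr A_{i+1}$. This is $0$ if $i\in J$ and $p_\lambda$ otherwise. So the logarithmic terms of \eqref{e:F} contribute $x_\lambda p_\lambda$.
\end{proof}

\begin{prop}\label{p:volume}
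The vector field $X_\lambda$ preserves $\omega$.
\end{prop}

\begin{proof}
It is enough to check this on $U_J\cap\Xo$. There $\phi_{j_r}$ is $p_\lambda$ times the $r$-th coordinate function. So for $1\le b\le n$ the matrix $A_b$ is diagonal, with $r$-th entry $p_\lambda$ if $j_r<b$ and $0$ otherwise. In particular $X_\lambda$ does not move the columns in $J$, and
\begin{equation}\label{e:Y}
X_\lambda=p_\lambda Y,\qquad Y=\sum_{r=1}^k\ \sum_{b>j_r,\ b\notin J}m_{rb}\frac{\partial}{\partial m_{rb}} .
\end{equation}
The form $\bigwedge dm_{rb}$ is an eigenvector for the Lie derivative along $Y$. Its eigenvalue is the number of terms in \eqref{e:Y}, namely $\sum_{j\in J}(n-j)-\binom k2$.

By \eqref{e:two} and \eqref{e:Aprops}, the function $\Delta_i$ has eigenvalue $|J\cap[1,i]|$ under $Y+q\partial_q$, for $0\le i\le n$. By \eqref{e:Delta} we have $\prod_{i=0}^{n-1}P_{I_i}=q^{-\binom k2}\prod_{i=0}^{n-1}\Delta_i$. The eigenvalue of this product under $Y$ is therefore
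\[
\sum_{i=0}^{n-1}|J\cap[1,i]|-\binom k2=\sum_{j\in J}(n-j)-\binom k2 .
\]
The two eigenvalues agree, so $Y$ preserves the form \eqref{e:omega}. Finally, $p_\lambda=1/\Delta_0$ on $U_J$, so $Yp_\lambda=0$. Hence $p_\lambda Y$ preserves $\omega$ too.
\end{proof}

\begin{rem}\label{r:MR}
This remark is not used in the proofs. Write $J\setminus J_\kappa=\{a_1<\dots<a_s\}$ and $J_\kappa\setminus J=\{b_1<\dots<b_s\}$ for a diagram $\kappa$. On $U_J$, the coordinate $P_{J_\kappa}$ is, up to sign, the minor on the rows with pivots $a_t$ and the columns $b_t$. If $J$ and $J_\kappa$ are weakly separated, the $Y$-weight of an entry of this minor depends only on its row or only on its column. So $X_\lambda p_\kappa=|\{t:b_t>a_t\}|\,p_\lambda p_\kappa$. This is the formula by which $X_\lambda$ is defined on a cluster torus in \cite[Section~16]{MR}. Definition~\ref{d:X} was suggested by the form of Hamiltonian vector fields for the standard Poisson structure on the Grassmannian, whose compatibility with clusters goes back to \cite{GSV}.
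\end{rem}

\section{Critical points and proof of the free basis lemma}\label{s:free}

Fix $q\in\C^*$, and let $S$ act on row vectors by
\[
S(y_1,\dots,y_n)=(y_2,\dots,y_n,(-1)^{k-1}qy_1).
\]
Applied to the rows of $M$, it replaces each $v_b$ by $v_{b+1}$. It thus induces an automorphism $\rho$ of $\Xb$ which preserves $D$ and, by \eqref{e:F}, also $W$. The first assertion of the next lemma is in \cite[Section~3]{Karp}.

\begin{lem}\label{l:critical}
The critical points of $W$ on $\Xo$ are the $S$-stable $k$-planes. There are $\binom nk$ of them, and the square matrix $(p_\lambda(V))$, indexed by $\lambda\in\Pkn$ and the critical points $V$, is invertible.
\end{lem}

\begin{proof}
The operator $S$ has $n$ distinct eigenvalues $t$, the roots of $t^n=(-1)^{k-1}q$, with eigenvectors $(1,t,\dots,t^{n-1})$. The stable $k$-planes are the spans of $k$ of these eigenvectors. Their Pl\"ucker vectors therefore form a basis of $\bigwedge^k(\C^n)^*$. They lie in $\Xo$, because each $\Delta_i$ is a nonzero multiple of a Vandermonde determinant.

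Suppose that $V$ is stable. The derivative of $\rho$ acts on the tangent space $\Hom(V,(\C^n)^*/V)$. Its eigenvalues are ratios of distinct eigenvalues of $S$, so none of them is $1$. The covector $dW|_V$ is $\rho$-invariant, and hence zero.

Conversely, suppose that $V$ is critical. Proposition~\ref{p:key}, with $F=W$, gives
$\sum_\mu p_\mu+q\sum_\nu p_\nu=(q\partial_qW)\,p_\lambda$ at $V$ for every $\lambda$. By \eqref{e:detmonk}, this says that the Pl\"ucker vector of $V$ is an eigenvector for $S$ acting on $\bigwedge^k(\C^n)^*$ as a derivation. So $\exp(sS)V=V$ for all $s\in\C$, and $V$ is stable.
\end{proof}

The passage from critical points to $G_0$ is a standard Koszul argument; compare \cite[Section~9.2]{MR}.

\begin{lem}\label{l:free}
The classes $[p_\lambda\omega]\in G_0$ are linearly independent over $R$.
\end{lem}

\begin{proof}
Suppose that $\sum c_\lambda p_\lambda\omega=\delta\eta$, with $c_\lambda\in R$ not all zero. Specialise $q$ to a point of $\C^*$ at which the $c_\lambda$ are still not all zero.

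The critical points of $W$ are isolated. So at each of them the $N$ partial derivatives of $W$ form a system of parameters of a regular local ring, and hence a regular sequence. Elsewhere they generate the unit ideal. Since $\Xo$ is affine, it follows that the Koszul complex $(\Omega^\bullet,dW\wedge)$ is exact in degrees less than $N$; see \cite[Theorems~16.5 and~17.4]{Mat}.

Grade forms by their total degree in $z,x_1,\dots,x_n$. Then $\delta$ is the sum of $dW\wedge$ and an operator of degree one. Let $m$ be the least degree occurring in the $c_\lambda$. Suppose that the lowest component $\eta_e$ of $\eta$ has degree $e<m$. Then $dW\wedge\eta_e=0$, so $\eta_e=dW\wedge\gamma$ for some $\gamma$ of degree $e$. Replacing $\eta$ by $\eta-\delta\gamma$ removes this component and leaves $\delta\eta$ unchanged. We may therefore assume that $\eta$ has no components of degree less than $m$. In degree $m$ our relation becomes
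\[
\sum_\lambda (c_\lambda)_m\,p_\lambda\omega=dW\wedge\eta_m .
\]
The right-hand side vanishes at every critical point. By Lemma~\ref{l:critical}, all the $(c_\lambda)_m$ are zero, contradicting the choice of $m$.
\end{proof}

\section{Completion of the proof of Theorems~\ref{t:main} and~\ref{t:eq}}\label{s:completion}

Let $Z$ be a regular vector field on $\Xo$ preserving $\omega$, and let $f\in\C[\Xo]$. Then $\delta(f\,i_Z\omega)=(f\,ZF+z\,Zf)\omega$, so
\begin{equation}\label{e:parts}
[(f\,ZF+z\,Zf)\,\omega]=0\quad\text{in }G_0 .
\end{equation}
First take $Z=X_\lambda$ and $f=1$. Propositions~\ref{p:key} and~\ref{p:volume} give
\begin{equation}\label{e:qdir}
[(q\partial_qF)\,p_\lambda\omega]=\sum_\mu[p_\mu\omega]+q\sum_\nu[p_\nu\omega]+x_\lambda[p_\lambda\omega].
\end{equation}

Next let $E$ be the vector field generating the action $v_b\mapsto t^bv_b$, $1\le b\le n$. It preserves $\omega$, by the end of Section~\ref{s:periodic}, and $Ep_\lambda=|\lambda|p_\lambda$. If we also send $q$ to $t^nq$, then $v_b\mapsto t^bv_b$ for all $b\in\Z$. So $w_i\mapsto tw_i$ and $\beta_i\mapsto t^{n-k}\beta_i$, and \eqref{e:F} gives
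\[
EF+n\,q\partial_qF=W+(n-k)\sum_ix_i .
\]
Taking $Z=E$ and $f=p_\lambda$ in \eqref{e:parts}, we obtain
\begin{equation}\label{e:zdir}
-[Wp_\lambda\omega]=z|\lambda|[p_\lambda\omega]-n[(q\partial_qF)\,p_\lambda\omega]+(n-k)\Bigl(\sum_ix_i\Bigr)[p_\lambda\omega].
\end{equation}

Now invert $z$, and divide \eqref{e:qdir} and \eqref{e:zdir} by $z$. In view of the Monk rules \eqref{e:monk} and \eqref{e:eqmonk}, the resulting identities say that the operators \eqref{e:B} and \eqref{e:Beq} act on the classes $[p_\lambda\omega]$ by the formulas \eqref{e:A} and \eqref{e:Aeq}. Thus $H_B$ and $H_B^{\eq}$ are submodules, and the maps in the two theorems are surjective homomorphisms of $\DP$-modules and $D_{\eq}$-modules respectively. They are injective by Lemma~\ref{l:free}, since localisation is exact. In particular the $[p_\lambda\omega]$ are a $\C[z,q]$-basis of $H_{B,0}$, which is the image of $H_{A,0}$. This proves both theorems.\qed

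\section{The Pl\"ucker classes span the Gauss--Manin system}\label{s:span}

In this section $F=\Weq$. We prove the following statement.

\begin{prop}\label{p:span}
The classes $[p_\lambda\omega]$ span $G_0$ over $R$.
\end{prop}

Inverting $z$ gives $H_B^{\eq}=G^{\eq}$, and then setting all $x_i=0$ gives Theorem~\ref{t:span}.

We begin with the polynomial ring $B=\C[U_{[1,k]}]$. It is generated by the $p_\lambda$, and it is graded by the eigenvalues of $E$, so that $\deg p_\lambda=|\lambda|$. Let $\mathfrak a\subset B$ be the ideal generated by the homogeneous elements
\[
r_\lambda=\sum_\mu p_\mu-p_\square\,p_\lambda .
\]
The next lemma is a form of the description of $H^*(X,\C)$ by the zero scheme of a regular nilpotent vector field \cite{AC}. We include a proof.

\begin{lem}\label{l:classical}
The $p_\lambda$ span $B/\mathfrak a$ over $\C$.
\end{lem}

\begin{proof}
Let $s$ be the derivation with $s(v_b)=v_{b+1}$ for $1\le b<n$ and $s(v_n)=0$. Then $s(p_\lambda)=r_\lambda$. Put $u_b=(v_1,\dots,v_k)^{-1}v_b$ for $1\le b\le n$, and $u_b=0$ for $b>n$. The entries of the $u_b$ generate $B$, and each of them is $0$ or $\pm p_\lambda$ for some $\lambda$. Moreover
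\[
s(u_b)=u_{b+1}-Cu_b,\qquad C=(u_2,\dots,u_{k+1}).
\]
So in $B/\mathfrak a$ we have $u_{b+1}=Cu_b$ for all $b\ge1$, and the entries of $C$ generate $B/\mathfrak a$. Since $u_1,\dots,u_k$ is the standard basis, $C$ is a companion matrix. Thus $B/\mathfrak a$ is generated by the coefficients of the characteristic polynomial of $C$, and hence, by Newton's identities, by the traces $\tr C^m$ with $m\ge1$. In $B/\mathfrak a$ we have
\[
(\tr C^m)\det(u_{j_1},\dots,u_{j_k})=\sum_{r=1}^k\det(u_{j_1},\dots,u_{j_r+m},\dots,u_{j_k}).
\]
The span of the $p_\lambda$ is therefore an ideal of $B/\mathfrak a$, and it contains $p_\emptyset=1$.
\end{proof}

Let $H_i$ be the image in $G_0$ of $\C[U_{I_i}]\,\omega\otimes R$.

\begin{lem}\label{l:Hi}
The $R$-module $H_i$ is spanned by the classes $[(p_\lambda/p_{\mu_i})\,\omega]$, $\lambda\in\Pkn$.
\end{lem}

\begin{proof}
First let $i=0$, so that $\C[U_{I_0}]=B$. Proposition~\ref{p:key} gives
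\[
X_\lambda F-p_\lambda X_\emptyset F=r_\lambda+q\sum_\nu p_\nu+(x_\lambda-x_\emptyset)p_\lambda .
\]
Let $f\in B$ be homogeneous. Apply \eqref{e:parts} to the pairs $(X_\lambda,f)$ and $(X_\emptyset,fp_\lambda)$ and subtract. The result is
\[
[fr_\lambda\omega]=-\Bigl[\Bigl(qf\sum_\nu p_\nu+(x_\lambda-x_\emptyset)fp_\lambda+zX_\lambda f-zX_\emptyset(fp_\lambda)\Bigr)\omega\Bigr].
\]
The derivation $X_\lambda$ of $B$ has degree $|\lambda|$. Indeed, $E$ and the field $Y$ of \eqref{e:Y} are both diagonal on $U_{J_\lambda}$, so they commute. Also $|\nu|=|\lambda|+1-n$. The right-hand side is thus an $R$-linear combination of classes $[g\omega]$ with $g\in B$ of degree less than $\deg f+|\lambda|+1$, which is the degree of $fr_\lambda$. The case $i=0$ now follows from Lemma~\ref{l:classical} by induction on the degree.

For general $i$, regard $\rho$ as an automorphism of $\Xo\times\C^*_q$ over $\C^*_q$. Pullback by $\rho$, combined with the cyclic substitution $x_j\mapsto x_{j+1}$, fixes $dF$ by \eqref{e:F}. It therefore acts on $G_0$. It multiplies $\omega$ by a unit of $\C[q^{\pm1}]$, since $\rho$ preserves $D$. It takes $P_J$ to a power of $q$ times $P_{J+1}$, where $J+1$ is read modulo $n$. Its $i$-th power thus carries the statement for $H_0$ to the statement for $H_i$.
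\end{proof}

It remains to allow several denominators at once. For this we use the shift operators on the equivariant parameters, which also play a central part in \cite{Chow}.

\begin{proof}[Proof of Proposition~\ref{p:span}]
Let $1\le i\le n-1$. By \eqref{e:Weq}, substituting $x_j+z$ for $x_j$ for all $j\le i$ changes $dF$ into $dF-z\,d\ln p_{\mu_i}$. Let $T_i$ be this substitution followed by multiplication by $p_{\mu_i}^{-1}$. Then $T_i$ is invertible and commutes with $\delta$. So it induces a bijection of $G_0$, semilinear with respect to an automorphism of $R$.

Lemma~\ref{l:Hi} shows that $T_iH_0=H_i$. Since $p_{\mu_i}^{-1}=P_{I_0}/P_{I_i}$ is regular on $U_{I_i}$, we also have $T_iH_i\subseteq H_i$. Applying $T_i^{-1}$ to this inclusion gives $T_iH_0\subseteq H_0$. Consequently, for $f\in B$ and integers $a_i\ge0$,
\[
\bigl[f\,p_{\mu_1}^{-a_1}\cdots p_{\mu_{n-1}}^{-a_{n-1}}\,\omega\bigr]=T_1^{a_1}\cdots T_{n-1}^{a_{n-1}}[f\omega]\ \in\ H_0 .
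\]
Every element of $\Omega^N$ has the form appearing on the left. So $G_0=H_0$, which is spanned by the $[p_\lambda\omega]$ by Lemma~\ref{l:Hi}.
\end{proof}

\end{document}
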